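\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\rank}{\mathrm{rank}\,}
\newcommand{\mtrank}{\mathrm{mtrank}}
\newcommand{\image}{\mathrm{Im}\,}
\newcommand{\trank}{\mathrm{typical\_rank}_{\RRR}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Typical ranks of real $m\times n\times p$ tensors\\
at and below $p=(m-1)(n-1)+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $3\leq m\leq n$ and $c=(m-1)(n-1)+1$.
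For $p>c$, Sumi, Miyazaki and Sakata described the typical ranks of real
$m\times n\times p$ tensors in terms of nonsingular bilinear maps.
We show that for $p=c$ the typical ranks are $c$ and $c+1$ for all $m$ and $n$.
We then show that the second typical rank disappears when a slice is removed:
if $m\geq5$ and $n\geq10^9$, then $c$ is the only typical rank for every $p$ with
$c-mn/(m+n-1)<p<c$.
Some restriction on the size is necessary, because $3\times3\times4$ tensors
turn out to have the typical ranks $5$ and $6$.
\end{abstract}

\section{Introduction}

Decompositions of multi-way arrays into simple terms are a standard tool of data
analysis \cite{KB}. The rank of a real $m\times n\times p$ tensor is the least
number of real rank one tensors which add up to it. An integer $r$ is called a
typical rank if some nonempty Euclidean open subset of $\RRR^{m\times n\times p}$
consists of tensors of rank $r$. We write $\trank(m,n,p)$ for the set of these
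integers. In contrast with the complex case, this set may have more than one
element.

Let $3\leq m\leq n$ and put
$$c=(m-1)(n-1)+1.$$
For $p>(m-1)n$ the only typical rank is $\min(p,mn)$ \cite{tB}.
For $p=(m-1)n$, Sumi, Miyazaki and Sakata \cite{SMS1} proved that the set of
typical ranks is $\{p,p+1\}$ if $m\leq\rho(n)$ and $\{p\}$ otherwise, $\rho$ being
the Hurwitz-Radon function. They extended this in \cite{SMS2} as follows.
A bilinear map is called nonsingular if it vanishes only when one of its arguments
does. Let $m\#n$ be the least $u$ for which a nonsingular bilinear map
$\RRR^m\times\RRR^n\to\RRR^u$ exists. Then for $c<p\leq mn$,
\begin{equation}\label{eq:known}
\trank(m,n,p)=\begin{cases}
\{p,p+1\}, & p\leq mn-m\#n,\\
\{p\}, & p>mn-m\#n.
\end{cases}
\end{equation}

For $p=c$ only partial answers have been given. Friedland \cite{Fr} found two
typical ranks when $m=n$. By \cite{SMS2} there are two unless $m-1$ and $n-1$ are
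bit-disjoint, that is, unless their binary expansions have no digit $1$ in a
common place. The bit-disjoint case is the subject of \cite{SMS3}, where it is
settled for $m\leq4$ and for finitely many other pairs $(m,n)$; see also
\cite{BER,RSW}. For $p<c$ the span of the slices of a general tensor contains no
rank one matrix, and Breiding, Eggleston and Rosana \cite[Section~3]{BER} explain
why the arguments used for $p\geq c$ stop there. When $m,n,p$ grow in fixed
proportions, the leading term of every typical rank is given by a recent theorem
of Buczy\'nski and Micha{\l}ek \cite{BM}, which does not decide how many typical
ranks there are.

Our first theorem settles the case $p=c$.

\begin{thm}\label{thm:A}
For all $3\leq m\leq n$, we have $\trank(m,n,c)=\{c,c+1\}$.
\end{thm}

The second one goes below $c$.

\begin{thm}\label{thm:B}
Let $5\leq m\leq n$ and $n\geq10^9$. If
$$c-\frac{mn}{m+n-1}<p<c,$$
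then $\trank(m,n,p)=\{c\}$. The same conclusion holds for $m=4$ and $n\geq1820$,
provided that $p\neq c-1$.
\end{thm}

The lower bound on $p$ says exactly that the expected rank
$\lceil mnp/(m+n+p-2)\rceil$ is at least $c$. Hence, for all but finitely many
pairs $5\leq m\leq n$, formula \eqref{eq:known} and the two theorems cover every
$p\leq mn$ with expected rank at least $c$. The constant $10^9$ is not optimized,
and Example~\ref{ex:small} gives much smaller formats with the same behavior.
However, the hypotheses on $m$ and $n$ cannot both be dropped, since
$\trank(3,3,4)=\{5,6\}$ (Proposition~\ref{prop:334}). We do not determine the
typical ranks for $p<c$ in general when $m=3$ or $n$ is small, nor for $m=4$ and
$p=c-1$, nor for $p\leq c-mn/(m+n-1)$.

Both theorems come from counting the real zeros of $m+n-2$ bilinear equations on
$\RP^{m-1}\times\RP^{n-1}$. For Theorem~\ref{thm:A} we write down equations with at
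most one real zero. This also answers a question of Ranestad, Seigal and Wang
\cite{RSW} (Corollary~\ref{cor:SV}). For Theorem~\ref{thm:B} we need, for a dense
set of tensors, equations which vanish on the slices and have at least $c$ real
zeros. We obtain them by splitting one very degenerate zero. Such a zero is found
by linear algebra if $n$ is large compared with $m$, and by $K$-theory otherwise.

\section{Typical rank}

From here on we put
$$a=m-1,\qquad b=n-1,\qquad d=a+b,$$
so that $c=ab+1=mn-d$. The identity matrix of size $n$ is denoted by $E_n$.
For a tensor $T=(T_1;\ldots;T_p)$ with slices $T_k\in\RRR^{m\times n}$, let $L(T)$
be the span of the slices. Let $\mtrank(m,n,p)$ be the largest typical rank.
We use two known results.

\begin{lemma}[{\cite[Theorem~2.4]{Fr}}]\label{lem:span}
$\rank T\leq r$ if and only if $L(T)$ is contained in the span of $r$ real
matrices of rank one.
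\end{lemma}

\begin{thm}[{\cite[Theorem~8.1]{SMS2}, \cite[Theorem~1.2]{BER}}]\label{thm:two}
$c\in\trank(m,n,c)\subset\{c,c+1\}$.
\end{thm}

The following facts are standard.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item $\mtrank(m,n,p)\leq r$ if and only if the tensors of rank at most $r$ are
dense in $\RRR^{m\times n\times p}$.
\item $\mtrank(m,n,p)\leq\mtrank(m,n,p+1)$.
\item If $p>c-mn/(m+n-1)$, then every typical rank of $\RRR^{m\times n\times p}$ is
at least $c$.
\end{enumerate}
\end{prop}

\begin{proof}
The rank divides $\RRR^{m\times n\times p}$ into finitely many semi-algebraic sets,
and a semi-algebraic set without interior points is nowhere dense. This gives (1).
Deleting a slice is a continuous surjection which does not increase the rank, so
(2) follows from (1). The tensors of rank at most $c-1$ form a set of dimension at
most $(c-1)(d+p)$. This number is less than $mnp=(c+d)p$ exactly when
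$p>(c-1)d/(d+1)=c-mn/(m+n-1)$, which proves (3).
\end{proof}

\section{Characterization by bilinear systems}

\begin{definition}
A {\sl system} is a bilinear map $F\colon\RRR^m\times\RRR^n\to\RRR^d$.
A {\sl real zero} of $F$ is a point $([x],[y])\in\RP^a\times\RP^b$ with $F(x,y)=0$.
Its {\sl corank} is the corank of the $d\times d$ Jacobian matrix of $F$ in affine
charts. A zero of corank $0$ is {\sl simple}. We denote by $\mathfrak F$ the set of
systems with at least $c$ simple real zeros.
\end{definition}

We identify a bilinear map on $\RRR^m\times\RRR^n$ with the linear map on
$\RRR^{m\times n}$ which takes the same value at $xy^\top$. Kernels and surjectivity
always refer to this linear map. The kernel of a surjective system has dimension
$c$ and depends continuously on the system.

By the implicit function theorem a simple real zero survives small perturbations,
so $\mathfrak F$ is open. Since $\RP^a\times\RP^b$ is compact, the property of
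having exactly $s$ real zeros, all of them simple, is also open.

\begin{prop}\label{prop:few}
If some system has fewer than $c$ real zeros, all of them simple, then
$\mtrank(m,n,c)>c$.
\end{prop}

\begin{proof}
After a perturbation the system $F$ is surjective. Take
$T\in\RRR^{m\times n\times c}$ with $L(T)=\ker F$. For $T'$ near $T$, the space
$L(T')$ has dimension $c$ and is the kernel of a system near $F$. Up to scalars it
contains fewer than $c$ real matrices of rank one. Thus $\rank T'>c$ by
Lemma~\ref{lem:span}.
\end{proof}

The next lemma is the general position argument of \cite[Section~3]{BER}.

\begin{lemma}\label{lem:gp}
The surjective systems whose kernel is spanned by real matrices of rank one contain
a dense subset of $\mathfrak F$.
\end{lemma}

\begin{proof}
A general set of $d-1$ hyperplanes cuts the complex Segre variety
$\PPP^a\times\PPP^b\subset\PPP^{mn-1}$ in an irreducible nondegenerate curve in
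$\PPP^c$. Any $c$ points of a general hyperplane section of such a curve are
linearly independent \cite[p.~109]{ACGH}. Hence every system outside a proper
algebraic subset is surjective, and any $c$ of its zeros span its kernel.
The claim follows because $\mathfrak F$ is open.
\end{proof}

Now let $1\leq j<c$ and $h=a+j-1$, so that $mn-(c-j)=n+h=d+j$. Let $\mathfrak Y_j$
be the vector space of tuples $Y=(A_1,\ldots,A_a,C_1,\ldots,C_a)$ with
$A_i\in\RRR^{n\times n}$ and $C_i\in\RRR^{h\times n}$. For $t\in\RRR^a$ put
$A(t)=\sum t_iA_i$ and $C(t)=\sum t_iC_i$. Writing $x=(x_0,t)\in\RRR\times\RRR^a$, we
define a bilinear map
$$\varphi_Y(x,y)=\begin{pmatrix}x_0y-A(t)y\\ C(t)y\end{pmatrix}\in\RRR^{n+h}.$$
For an $(n+h)\times j$ matrix $Z$ of rank $j$, let $F_{Y,Z}$ be the system obtained
by composing $\varphi_Y$ with the projection
$\RRR^{n+h}\to\RRR^{n+h}/\image Z\cong\RRR^d$.

\begin{prop}\label{prop:many}
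Suppose that for every $Y$ in a dense subset $\mathfrak U$ of $\mathfrak Y_j$ there
is a $Z$ with $F_{Y,Z}\in\overline{\mathfrak F}$. Then $\mtrank(m,n,c-j)\leq c$.
\end{prop}

\begin{proof}
Let $V$ be the $n$-dimensional space of matrices $(1,0,\ldots,0)^\top y^\top$.
For $T$ in a dense subset of $\RRR^{m\times n\times(c-j)}$ we have $\dim L(T)=c-j$
and $L(T)\cap V=0$. It is enough to approximate such a $T$ by tensors of rank at
most $c$.

Choose a basis of $\RRR^{m\times n}/L(T)$ which begins with the image of the
standard basis of $V$. Then the quotient map is $\varphi_{Y'}$ for some
$Y'\in\mathfrak Y_j$. Take $Y\in\mathfrak U$ close to $Y'$. The map $\varphi_Y$ is
still surjective, and orthogonal projection of the slices of $T$ to
$\ker\varphi_Y$ gives a tensor $T'$ close to $T$. With $Z$ as in the hypothesis,
$F_{Y,Z}$ is surjective and $L(T')\subset\ker F_{Y,Z}$. By Lemma~\ref{lem:gp} there
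is a surjective system $F$, arbitrarily close to $F_{Y,Z}$, whose kernel is spanned
by real matrices of rank one. Projecting the slices of $T'$ to $\ker F$, we get a
tensor close to $T'$, and its rank is at most $c$ by Lemma~\ref{lem:span}.
\end{proof}

\section{Systems with at most one real zero}

In this section $a$ and $b$ are arbitrary positive integers. Our aim is the
following.

\begin{prop}\label{prop:one}
\begin{enumerate}
\item If $a$ and $b$ are not bit-disjoint, there is a system without real zeros.
\item If $a$ and $b$ are bit-disjoint, there is a system with exactly one real
zero, and this zero is simple.
\end{enumerate}
\end{prop}

Part (1) is a consequence of a theorem of Lam \cite{Lam}, as noted in
\cite[Section~2]{SMS2}; we include a proof because it takes only a few more lines.
The idea of saving equations by modifying the multiplication of polynomials goes
back to the constructions of nonsingular maps by Hopf, Milgram \cite{Mi} and Lam.
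The new statement is (2).

For each $s\geq0$ let $I_s\subset\ZZZ$ be a complete set of residues modulo $2^s$.
A real Laurent polynomial $x$ has a unique expression
$$x(z)=\sum_{i\in I_s}z^i\,x_{s,i}(z^{2^s})$$
with Laurent polynomials $x_{s,i}$. For two Laurent polynomials $x,y$ put
$$G_s(z)=\sum_{i\in I_s}x_{s,i}(-z)\,y_{s,i}(z).$$
The coefficients of $G_s$ are bilinear in $x$ and $y$.

\begin{lemma}\label{lem:even}
If $x\neq0$ and $G_s(-z)=G_s(z)$ for all $s\geq0$, then $y/x$ is constant.
\end{lemma}

\begin{proof}
We show by induction that $y/x\in\RRR(z^{2^s})$ for every $s$. This is clear for
$s=0$. Suppose that $y/x=g(z^{2^s})$ with $g\in\RRR(z)$. The powers $z^i$,
$i\in I_s$, form a basis of $\RRR(z)$ over $\RRR(z^{2^s})$, so $y_{s,i}=g\,x_{s,i}$
for all $i$. Therefore
$$G_s(z)=g(z)\sum_{i\in I_s}x_{s,i}(-z)\,x_{s,i}(z).$$
The sum on the right is an even function. It is not zero, because for purely
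imaginary $z$ it equals $\sum_i|x_{s,i}(z)|^2$. Hence $g$ is even and
$y/x\in\RRR(z^{2^{s+1}})$. Finally, a nonconstant element of $\RRR(z^{2^s})$ has
degree at least $2^s$, so $y/x$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Put $a_s=\lfloor a/2^s\rfloor$ and $b_s=\lfloor b/2^s\rfloor$.

(1) Let $x=\sum_{k=0}^ax_kz^k$, $y=\sum_{k=0}^by_kz^k$ and
$I_s=\{0,\ldots,2^s-1\}$. Then $G_s$ is a polynomial of degree at most $a_s+b_s$,
so its evenness amounts to $\lceil(a_s+b_s)/2\rceil$ bilinear equations. This
number is at most $\lceil a_s/2\rceil+\lceil b_s/2\rceil$, and it is smaller when
$a_s$ and $b_s$ are both odd, which happens for some $s$. Since
$\sum_s\lceil a_s/2\rceil=\sum_s(a_s-a_{s+1})=a$, and similarly for $b$, there are at
most $d-1$ equations in total. Add the equation $\sum_kx_ky_k=0$, and as many
trivial equations as are needed to reach $d$. By Lemma~\ref{lem:even} the
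resulting system has no real zero.

(2) This time let
$$x=\sum_{k=-a}^0x_kz^k,\qquad y=\sum_{k=0}^by_kz^k.$$
Write $a=2^sa_s+a_s'$ and $b=2^sb_s+b_s'$. Bit-disjointness gives
$a_s'+b_s'<2^s$. Take
$$I_s=\{-a_s',\,-a_s'+1,\ldots,\,2^s-1-a_s'\},$$
which contains $0$. If $k=i+2^se$ with $i\in I_s$, then
$e=\lfloor(k+a_s')/2^s\rfloor$. Thus $-a_s\leq e\leq0$ for $-a\leq k\leq0$, and
$0\leq e\leq b_s$ for $0\leq k\leq b$. It follows that all exponents of $G_s$ lie
between $-a_s$ and $b_s$.

Write each nonzero integer $k$ with $-a\leq k\leq b$ as $k=2^se$ with $e$ odd, and
let $F_k(x,y)$ be the coefficient of $z^e$ in $G_s$. These $d$ forms define a
system $F$, and by the bound on the exponents $F(x,y)=0$ holds if and only if every
$G_s$ is even. At a real zero, $x$ and $y$ are proportional by
Lemma~\ref{lem:even}, and so both are constant. Conversely $x=y=1$ is a zero.

In the chart $x_0=y_0=1$, the differential of $G_s$ at this zero sends
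$(\dot x,\dot y)$ to $\dot x_{s,0}(-z)+\dot y_{s,0}(z)$. Hence the differential of
$F_k$ is $-\dot x_k$ for $k<0$ and $\dot y_k$ for $k>0$. The zero is therefore
simple.
\end{proof}

\begin{example}
For $a=1$ and $b=2$ the system is
$$F_{-1}=-x_{-1}y_0,\qquad F_1=x_0y_1-x_{-1}y_2,\qquad F_2=x_{-1}y_1+x_0y_2.$$
\end{example}

Let $X$ be the Segre-Veronese embedding of $\PPP^{a_1}\times\cdots\times\PPP^{a_k}$
of multidegree $(d_1,\ldots,d_k)$. Let $\mathcal N(X)$ be the set of numbers of real
points in the transversal intersections of $X$ with real linear spaces of
complementary dimension. Ranestad, Seigal and Wang
\cite[Proposition~1.4 and Theorem~1.10]{RSW} proved that $\mathcal N(X)$ consists of
the integers congruent to $\deg X$ modulo $2$ between $\min\mathcal N(X)$ and
$\deg X$. They also proved that the minimum is $0$ if some $d_i$ is even, and that
otherwise $\mathcal N(X)$ contains the corresponding set for
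$d_1=\cdots=d_k=1$. They asked for the minimum in general
\cite[Question~1.11]{RSW}.

\begin{cor}\label{cor:SV}
For every Segre-Veronese variety $X$,
$$\mathcal N(X)=\{s\mid 0\leq s\leq\deg X,\ s\equiv\deg X\bmod 2\}.$$
\end{cor}

\begin{proof}
By the results just quoted it suffices to find $\sum a_i$ multilinear forms with
at most one real zero, which is simple; a small perturbation then makes the complex
zeros simple too. We may assume $k\geq2$.

If $a_1$ and $a_2$, say, are not bit-disjoint, compose the nonsingular map of
Proposition~\ref{prop:one}~(1) successively with the polynomial multiplications
$\RRR^u\times\RRR^{a_i+1}\to\RRR^{u+a_i}$ for $i\geq3$. The result has no real zero.

Suppose that the $a_i$ are pairwise bit-disjoint. For the system $F$ of part (2),
the bilinear map $(x_0y_0,F)$ is nonsingular. It induces a map
$\RP^a\times\RP^b\to\RP^{a+b}$ for which $[1:0:\cdots:0]$ is a regular value with a
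single preimage, and both coordinates of this preimage are $[1:0:\cdots:0]$ if
$x_0$ and $y_0$ are listed first. Compose these maps for the bit-disjoint pairs
$(a_1+\cdots+a_{i-1},a_i)$, $2\leq i\leq k$, and drop the first component.
\end{proof}

\section{Systems with many real zeros}

We give two ways of producing real zeros near a given one. The first prescribes a
Taylor polynomial. For $Y\in\mathfrak Y_j$ consider the $h\times(n+h)$ matrix
$$\Gamma_Y(t)=\bigl(C(t)(E_n-A(t))^{-1},\ -E_h\bigr),$$
which is analytic near $t=0$. Expressions of this kind are familiar as transfer
functions of multidimensional linear systems \cite{FM}.

\begin{lemma}\label{lem:jet}
Let $N\geq1$ and $h\bigl(\binom{N+a}{a}-1\bigr)\leq n$. There is a dense open subset
$\mathfrak U$ of $\mathfrak Y_j$ such that, for $Y\in\mathfrak U$, every vector of
$h$ polynomials in $t$ of degree at most $N$ is the Taylor polynomial of order $N$
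at $0$ of $\Gamma_Y(t)w$ for some $w\in\RRR^{n+h}$.
\end{lemma}

\begin{proof}
The linear map sending $w$ to this Taylor polynomial depends polynomially on $Y$.
So we only need one $Y$ for which it is surjective.

Label some of the standard basis vectors of $\RRR^n$ as $e_{i,\mu}$, where
$1\leq i\leq h$ and $\mu$ runs over the monomials in $t$ with $1\leq\deg\mu\leq N$.
This is possible by the hypothesis. For each $\mu$ choose a variable $t_\mu$
dividing it. Let $e_1,\ldots,e_h$ be the standard basis of $\RRR^h$, and define
$$\begin{array}{lll}
A(t)e_{i,\mu}=t_\mu e_{i,\mu/t_\mu}, & C(t)e_{i,\mu}=0 & \text{if }\deg\mu\geq2,\\[1mm]
A(t)e_{i,\mu}=0, & C(t)e_{i,\mu}=\mu e_i & \text{if }\deg\mu=1.
\end{array}$$
Let $A(t)$ and $C(t)$ vanish on the other basis vectors. Then
$C(t)(E_n-A(t))^{-1}e_{i,\mu}=\mu e_i$, and the block $-E_h$ supplies the constant
vectors.
\end{proof}

The next lemma uses products of linear forms, as in \cite[Section~3]{BER}.

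\begin{lemma}\label{lem:model}
There is an $h\times j$ matrix $P_0(t)$ of real polynomials of degree at most $N$
such that $P_0(t)v=0$ has at least $\binom haN^a$ simple solutions
$(t,[v])\in\RRR^a\times\RP^{j-1}$.
\end{lemma}

\begin{proof}
Let the $i$-th entry of $P_0(t)v$ be $\ell_{i1}(t)\cdots\ell_{iN}(t)\lambda_i(v)$,
with general real affine functions $\ell_{is}$ and general real linear forms
$\lambda_i$. Choose $a$ of the $h$ indices $i$, and for each of them set one factor
$\ell_{is}$ equal to zero. For the other $j-1$ indices set $\lambda_i$ equal to
zero. These equations have one solution $(t,[v])$, and no other factor vanishes
there. So we obtain $\binom haN^a$ distinct simple solutions.
\end{proof}

\begin{prop}\label{prop:jet}
Let $1\leq j\leq n$ and $h=a+j-1$. If some $N\geq1$ satisfies
$$h\left(\binom{N+a}{a}-1\right)\leq n\quad\text{and}\quad\binom haN^a\geq c,$$
then $\mtrank(m,n,c-j)\leq c$.
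\end{prop}

\begin{proof}
Fix $Y$ in the set $\mathfrak U$ of Lemma~\ref{lem:jet}, and let $P_0$ be as in
Lemma~\ref{lem:model}. For $0<\varepsilon\leq1$ the coefficients of
$\varepsilon^NP_0(t/\varepsilon)$ are bounded. Applying a fixed linear right
inverse of the map in Lemma~\ref{lem:jet} to each column, we get a bounded family
of $(n+h)\times j$ matrices $Z_\varepsilon$ such that $\Gamma_Y(t)Z_\varepsilon$ has
the Taylor polynomial $\varepsilon^NP_0(t/\varepsilon)$ of order $N$. Hence
$$\varepsilon^{-N}\Gamma_Y(\varepsilon t)Z_\varepsilon=P_0(t)+O(\varepsilon)$$
uniformly on bounded sets, together with first derivatives. Take
$Z=Z_\varepsilon$ with $\varepsilon$ small. Then $\Gamma_Y(t)Zv=0$ has at least $c$
simple real solutions $(t,[v])$ at which $E_n-A(t)$ is invertible. Let $B$ be the
matrix of the first $n$ rows of $Z$. After a small change of $Z$, which preserves
the property just stated, $B$ has rank $j$.

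Consider the equation
\begin{equation}\label{eq:three}
\varphi_Y((1,t),y)=Zv
\end{equation}
in $(t,y,v)$, on the region where $E_n-A(t)$ is invertible. Its first $n$ rows say
that $y=(E_n-A(t))^{-1}Bv$, and then the other rows become $\Gamma_Y(t)Zv=0$. On the
other hand $Z$ is injective, and eliminating $v$ from \eqref{eq:three} gives
$F_{Y,Z}((1,t),y)=0$. Since $B$ is injective, distinct solutions $(t,[v])$ give
distinct real zeros of $F_{Y,Z}$. The same two eliminations identify the kernels of
the differentials of the three equations. For $\Gamma_Y(t)Zv=0$ and for
$F_{Y,Z}((1,t),y)=0$, a solution is simple exactly when this kernel is the line given
by scaling. Hence $F_{Y,Z}\in\mathfrak F$, and Proposition~\ref{prop:many} applies.
\end{proof}

\begin{example}\label{ex:small}
Take $m=7$, $j=6$ and $N=1$. The two conditions read $66\leq n$ and
$462\geq6n-5$. With Proposition~\ref{prop:basic}~(3) we get
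$\trank(7,n,6n-11)=\{6n-5\}$ for $66\leq n\leq77$.
\end{example}

The second method starts from a zero of large corank.

\begin{lemma}\label{lem:split}
Let $1\leq\sigma\leq a$. A system with a real zero of corank at least
$\sigma(\sigma+1)/2$ is a limit of systems with at least $2^\sigma$ simple real
zeros.
\end{lemma}

\begin{proof}
In affine coordinates $w=(t,u)\in\RRR^a\times\RRR^b$ centered at the zero, the systems
are precisely the maps $w\mapsto f+Jw+\beta(t\otimes u)$, where $f\in\RRR^d$,
$J\in\RRR^{d\times d}$ and $\beta\colon\RRR^a\otimes\RRR^b\to\RRR^d$ is linear. For the
given system, $f=0$ and $J$ has corank $\kappa\geq\sigma(\sigma+1)/2$. We make four
successive changes, each as small as we wish.

First, multiply $J$ on the right by a general matrix near $E_d$. As
$\sigma\leq a\leq b$, the kernel of $J$ then contains vectors $w_i=(t_i,u_i)$,
$1\leq i\leq\sigma$, such that the $t_i$ are linearly independent and so are the
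$u_i$. Let $H$ be the span of the $w_i$.

Second, the $\sigma(\sigma+1)/2$ tensors $t_i\otimes u_i$ and
$t_i\otimes u_k+t_k\otimes u_i$ $(i<k)$ are linearly independent. So we can change
$\beta$ in such a way that their images $q_{ii}$ and $q_{ik}$ are linearly
independent modulo $\image J$. Choose a subspace $U$ containing $\image J$ and all
$q_{ik}$ with $i<k$, such that
$$\RRR^d=U\oplus\langle q_{11},\ldots,q_{\sigma\sigma}\rangle.$$

Third, both $\ker J/H$ and $U/\image J$ have dimension $\kappa-\sigma$. Add to $J$ a
small linear map which vanishes on $H$ and on a complement of $\ker J$, and which
sends a complement of $H$ in $\ker J$ isomorphically onto a complement of
$\image J$ in $U$. The new matrix $J'$ has kernel $H$ and image $U$.

Fourth, put $f=-\varepsilon^2\sum_iq_{ii}$. Let $H'$ be a complement of $H$ in
$\RRR^d$, substitute $w=\varepsilon\sum_i\theta_iw_i+\varepsilon^2w'$ with $w'\in H'$,
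and divide the system by $\varepsilon^2$. We get a polynomial map in
$(\theta,w',\varepsilon)$, whose value at $\varepsilon=0$ is
$$\Bigl(J'w'+\sum_{i<k}\theta_i\theta_kq_{ik}\Bigr)+\sum_i(\theta_i^2-1)q_{ii}.$$
The first term lies in $U$, and $J'\colon H'\to U$ is an isomorphism. Thus there is
one simple zero for each $\theta\in\{1,-1\}^\sigma$. These zeros persist for small
$\varepsilon>0$.
\end{proof}

\section{Matrices of large corank}

To use Lemma~\ref{lem:split} we must find a matrix of large corank in a given real
linear family. This section provides one.

\begin{prop}\label{prop:K}
Let $1\leq\kappa<a$ and $\lfloor(n-1)/2\rfloor\geq\kappa^2\log_2(2a)$. For every linear
map $\Psi\colon\RRR^n\to\RRR^{a\times a}$ there is a $y\neq0$ with
$\dim\ker\Psi(y)\geq\kappa$.
\end{prop}

For $\kappa=1$ the sharp result is due to Adams, Lax and Phillips \cite{Ad,ALP}.
$K$-theory has also been applied to spaces of matrices of corank at most one
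\cite{Ca}, and the parity of the degree of a determinantal variety has been used
to find its real points \cite{FL}. The proof below follows these ideas, and shows
that it is enough to bound the power of $2$ dividing the degree.

We recall three classical facts. Here $K$ denotes complex $K$-theory.

\begin{enumerate}
\item Let $\xi$ be the complexified tautological line bundle on $\RP^{n-1}$ and
$\nu=\lfloor(n-1)/2\rfloor$. Then $\xi^2=1$ and
$K(\RP^{n-1})=\ZZZ\oplus(\ZZZ/2^\nu)(1-\xi)$ \cite[Theorem~7.3]{Ad}.

\item Let $\mathcal X$ be the manifold of complete flags in $\CCC^a$, regarded as
ordered decompositions into orthogonal lines, and let $\eta_1,\ldots,\eta_a$ be its
tautological line bundles. Let $\Lambda$ be the quotient of
$\ZZZ[\omega_1,\ldots,\omega_a]$ by the ideal of the elementary symmetric polynomials
of positive degree. It is a free abelian group. We have $\Lambda\cong K(\mathcal X)$
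by $\omega_i\mapsto\eta_i-1$, and
$K(\RP^{n-1}\times\mathcal X)=K(\RP^{n-1})\otimes K(\mathcal X)$ \cite[Section~2.7]{At}.
By Borel's theorem we also have $\Lambda\cong H^*(\mathcal X;\ZZZ)$, where $\omega_i$
goes to the Chern class $\mathsf c_1(\eta_i^*)$.

\item Let $\mathcal G$ be the Grassmannian of $\kappa$-planes in $\CCC^a$, of dimension
$D=\kappa(a-\kappa)$, and $\mathcal S$ its tautological bundle. The Chern number
$\Delta=\int_{\mathcal G}\mathsf c_D((\mathcal S^*)^{\oplus a})$ is the degree of the
projective variety of $a\times a$ matrices of corank at least $\kappa$. Indeed, this
variety is the birational image of the projective bundle of
$\mathrm{Hom}(\CCC^a/\mathcal S,\CCC^a)$, whose total Segre class is
$\mathsf c(\mathcal S^*)^a$. By \cite[Example~14.4.14]{Fu},
$$\Delta=\prod_{i=0}^{\kappa-1}\binom{a+i}{\kappa}\Big/\binom{\kappa+i}{\kappa}.$$
Each factor is at most $a^\kappa$, so $0<\Delta\leq a^{\kappa^2}$.
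\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Assume that $\dim\ker\Psi(y)<\kappa$ for all $y\neq0$. The same then holds for the
complex kernels. The pullback of $\mathcal S$ to $\mathcal X$ is
$\eta_1\oplus\cdots\oplus\eta_\kappa$, and $y\otimes z\mapsto\Psi(y)z$ defines a section
of $\mathrm{Hom}(\xi\otimes\mathcal S,\CCC^a)$ on $\RP^{n-1}\times\mathcal X$ which vanishes
nowhere. Its Koszul complex is exact. Therefore $f(\xi)=0$ in
$K(\RP^{n-1})\otimes K(\mathcal X)$, where
$$f(\tau)=\prod_{i=1}^\kappa(1-\tau\eta_i)^a\in K(\mathcal X)[\tau].$$

In $\Lambda[\tau]$ we have $\prod_{i=1}^a(\tau-\omega_i)=\tau^a$, so $\omega_i^a=0$ and
$f(1)=0$. Let $f_0$ be the sum of the coefficients of the even powers of $\tau$ in
$f$. The coefficients of the odd powers add up to $-f_0$. Thus
$f(\xi)=f_0(1-\xi)$ and $f(-1)=2f_0$. By (1) and (2), $f_0$ is divisible by $2^\nu$,
and hence
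$$f(-1)=\prod_{i=1}^\kappa(2+\omega_i)^a\in2^{\nu+1}\Lambda.$$

Now read this relation in the graded ring $H^*(\mathcal X;\ZZZ)\cong\Lambda$. The part
of degree $D$ in the $\omega_i$ is
$2^{\kappa a-D}\mathsf c_D((\mathcal S^*)^{\oplus a})$. By (3) it is $2^{\kappa^2}\Delta$
times the pullback of the class of a point of $\mathcal G$. This pullback belongs
to a $\ZZZ$-basis of $H^*(\mathcal X;\ZZZ)$ by the Leray-Hirsch theorem. So
$2^{\nu+1}$ divides $2^{\kappa^2}\Delta$, and $\nu+1\leq\kappa^2\log_2(2a)$. This
contradicts the hypothesis.
\end{proof}

\begin{cor}\label{cor:K}
Let $2^\sigma\geq c$ and $\kappa=\sigma(\sigma+1)/2$. If $\kappa<a$ and
$\lfloor(n-1)/2\rfloor\geq\kappa^2\log_2(2a)$, then $\mtrank(m,n,c-1)\leq c$.
\end{cor}

\begin{proof}
Here $j=1$ and $h=a$. For $Y\in\mathfrak Y_1$ let $\Psi(y)$ be the $a\times a$ matrix
$(C_1y,\ldots,C_ay)$. By Proposition~\ref{prop:K} there is a $y^*\neq0$ for which
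$\Psi(y^*)$ has corank at least $\kappa$. Let $Z$ be the column vector
$\varphi_Y((1,0),y^*)$, whose last $a$ entries vanish. The system $F_{Y,Z}$ consists of
the $n-1$ equations $x_0y-A(t)y\equiv0$ modulo $y^*$ and the $a$ equations
$C(t)y=0$. It has the real zero $((1,0),y^*)$, where the differential of $C(t)y$ is
$(\dot t,\dot y)\mapsto\Psi(y^*)\dot t$. So the Jacobian matrix at this zero has rank
at most $(n-1)+(a-\kappa)=d-\kappa$. Lemma~\ref{lem:split} gives
$F_{Y,Z}\in\overline{\mathfrak F}$, and we conclude by Proposition~\ref{prop:many}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Propositions~\ref{prop:one} and \ref{prop:few} give $\mtrank(m,n,c)>c$. Now apply
Theorem~\ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:basic}~(2) and (3), we have to show that
$\mtrank(m,n,c-1)\leq c$ for $m\geq5$, and that $\mtrank(4,n,c-2)\leq c$.

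First let $m\geq5$, $n\geq10^9$ and $a\binom{a+2}{2}\leq n$. Let $N\geq2$ be the largest
integer with $a\binom{N+a}{a}\leq n$. Then $c\leq an<a^2\binom{N+a+1}{a}$. So
Proposition~\ref{prop:jet} applies with $j=1$ as soon as
$$R(a,N):=\frac{N^a}{a^2\binom{N+a+1}{a}}\geq1.$$
The function $R$ increases with $N$. For $a\geq6$ and $N\geq2$ it also increases with
$a$, because
$$\frac{R(a+1,N)}{R(a,N)}=\frac{Na^2}{(a+1)(N+a+2)}\geq\frac{2a^2}{(a+1)(a+4)}>1.$$
Both $5\binom{40}{5}$ and $19\binom{29}{19}$ are less than $10^9$. Hence $N\geq35$ if
$a\leq5$, and $N\geq10$ if $a\leq19$. It remains to note that the four numbers
$$R(4,35)=\frac{1500625}{1462240},\qquad R(5,35)=\frac{52521875}{18734950},$$
$$R(6,10)=\frac{1000000}{445536},\qquad R(20,2)=\frac{1048576}{708400}$$
exceed $1$.

Next let $n\geq10^9$ and $a\binom{a+2}{2}>n$. Then $m^3>2n$, so $m\geq1260$. Put
$\sigma=\lceil\log_2(mn)\rceil$ and $\kappa=\sigma(\sigma+1)/2$. Clearly $2^\sigma\geq c$.
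From $2mn<m^4$ we get $\sigma<4\log_2m$, and therefore
$$\kappa<2\log_2m\,(4\log_2m+1)<m-1.$$
From $m\leq n$ we get $\sigma+1\leq2\log_2(2n)$, and therefore
$$\kappa^2\log_2(2a)\leq4\bigl(\log_2(2n)\bigr)^5<\frac n2-1.$$
In these two displays the last inequality holds at $m=1260$ and at $n=10^9$
respectively, and the ratio of its left side to its right side decreases from
there on. Thus Corollary~\ref{cor:K} applies.

Finally let $m=4$ and $n\geq1820=4\binom{15}{3}$. Take $j=2$, so that $h=4$. The
largest $N$ with $4\binom{N+3}{3}\leq n$ is at least $12$, and
$$c<3n<12\binom{N+4}{3}\leq2(N+3)^3\leq4N^3.$$
So Proposition~\ref{prop:jet} applies again.
\end{proof}

We end by showing that the conclusion of Theorem~\ref{thm:B} fails for $m=n=3$,
where $c=5$. This format is listed in \cite[Section~2]{BER} as having $5$ as its
only typical rank.

\begin{prop}\label{prop:334}
$\trank(3,3,4)=\{5,6\}$.
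\end{prop}

\begin{proof}
By Proposition~\ref{prop:basic} and Theorem~\ref{thm:two}, every typical rank is $5$
or $6$. Deleting a slice from an open set of $3\times3\times5$ tensors of rank $5$
gives an open set of tensors of rank at most $5$. So $5$ is typical.

Let $T$ be a tensor such that $L(T)$ is spanned by $E_3$ and the skew-symmetric
matrices. The space $L(T)\otimes\CCC$ contains no matrix $xy^\top$ of rank one. Indeed,
$xy^\top+yx^\top$ is nonzero and has rank at most $2$, so it is not a multiple of
$E_3$.

Suppose that $6$ is not typical. Then $T$ is a limit of tensors $T^{(k)}$ of rank at
most $5$. By Lemma~\ref{lem:span}, $L(T^{(k)})$ lies in a $5$-dimensional space $W_k$
spanned by real matrices of rank one. Passing to a subsequence, we may assume that
$W_k$ converges to a space $W=L(T)\oplus\RRR S$, where $S$ is symmetric and not
scalar. For large $k$, the hyperplane $\PPP(L(T^{(k)})\otimes\CCC)$ of
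$\PPP(W_k\otimes\CCC)$ misses the Segre variety $\PPP^2\times\PPP^2$, which has degree $6$.
Hence $\PPP(W_k\otimes\CCC)$ meets this variety in a finite set of at most $6$ points.
The same holds for $W$.

The largest or the smallest eigenvalue $\lambda$ of $S$ is simple. Then
$S-\lambda E_3=\pm(uu^\top+vv^\top)$ with linearly independent $u,v\in\RRR^3$. For
$z=u+\sqrt{-1}\,v$, the matrix
$$z\bar z^\top=uu^\top+vv^\top+\sqrt{-1}\,(vu^\top-uv^\top)$$
gives a nonreal point of $\PPP(W\otimes\CCC)\cap(\PPP^2\times\PPP^2)$. An isolated
solution of four holomorphic equations in four variables persists under
perturbation. So for large $k$ the intersection for $W_k$ contains a nonreal point
and its conjugate, besides five real points. This makes seven points, a
contradiction.
\end{proof}

\end{document}
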